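\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}

\begin{document}

\title{The first Robin eigenvalue of triangles and polygons with negative boundary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every negative value of the boundary parameter, the equilateral
triangle is the only maximiser of the first Robin eigenvalue among triangles of given area.
This settles a conjecture of Krej\v{c}i\v{r}\'{\i}k, Lotoreichik and Vu.
More generally, the regular $N$-gon is the only maximiser among the $N$-gons of given area
which are circumscribed about a circle.
For arbitrary simple $N$-gons we reach the same conclusion when the coupling is weak,
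with a threshold independent of~$N$, and when it is strong, with a threshold depending on~$N$ only.
\end{abstract}

\maketitle

\section{Introduction}

In 1951 P\'olya and Szeg\H{o}~\cite{PS} asked whether the regular $N$-gon has the lowest
Dirichlet eigenvalue among $N$-gons of given area, and answered the question for triangles
and quadrilaterals by Steiner symmetrisation. The general case was obtained only recently,
by Wang~\cite{Wang} and Li~\cite{Li}, and its Neumann counterpart by Luo and Xie~\cite{LX}.
Here we study the same question for the first eigenvalue $\lambda_1^\alpha(\Omega)$ of
\begin{equation}\label{robin}
\left\{
\begin{aligned}
  -\Delta u &= \lambda u &\quad &\text{in } \Omega\,,\\
  \frac{\partial u}{\partial \nu}+\alpha u&=0 & &\text{on } \partial\Omega\,,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outer unit normal and $\alpha<0$.

For this sign of $\alpha$ the eigenvalue is to be maximised, and the area constraint is delicate.
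Bareket~\cite{Bareket} expected the disk to be optimal among planar domains of given area.
Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} confirmed this for small~$|\alpha|$, but found that
annuli do better for large~$|\alpha|$; their positive result is extended to convex sets in all
dimensions in~\cite{GKP}. Under a perimeter constraint, in contrast, the ball is optimal for every
$\alpha<0$, see~\cite{AFK,BFNT,Zhao}.
By a \emph{polygon} we mean the interior of a simple closed polygonal curve.
The polygonal form of Bareket's problem is the following.

\begin{Conjecture}\label{Conj}
Let $\alpha<0$ and $N\geq3$. If $\Omega$ is a polygon with at most $N$ sides and $P$ is the regular
$N$-gon of the same area, then
\begin{equation}\label{Eq.Conj}
  \lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(P)\,,
\end{equation}
with equality only if $\Omega$ is congruent to $P$.
\end{Conjecture}

For triangles this was conjectured by Krej\v{c}i\v{r}\'{\i}k, Lotoreichik and Vu~\cite{KLV}.
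They proved that the equilateral triangle is a local maximiser when $|\alpha|$ is small, and gave
sufficient conditions for~\eqref{Eq.Conj} at small and at large coupling.
The square is known to be the maximiser among rectangles~\cite{Laugesen} and a local maximiser among
quadrilaterals~\cite{CL}; the latter paper also has asymptotic results for extreme values of~$\alpha$.
Regular polygons with different numbers of sides are compared in~\cite{CC}, and the Robin torsion
of circumscribed polygons with $\alpha>0$ is optimised in~\cite{GHLY}.

Our main result settles the case of triangles. Call a convex polygon \emph{circumscribed}
if all its sides are tangent to one circle.

\begin{Theorem}[Triangles and circumscribed polygons]\label{main1}
Conjecture~\ref{Conj} holds for every $\alpha<0$ and every $N\geq 3$ when $\Omega$ is circumscribed.
In particular, it holds for $N=3$.
\end{Theorem}

For general polygons, convex or not, we treat both ends of the range of the parameter.
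The thresholds below do not depend on the shape of~$\Omega$.

\begin{Theorem}[Weak coupling]\label{main2}
There is an absolute constant $c_*>0$ such that Conjecture~\ref{Conj} holds for all $N$ and all $\Omega$
whenever $|\alpha|\,|\Omega|^{1/2}\leq c_*$.
\end{Theorem}

\begin{Theorem}[Strong coupling]\label{main3}
For every $N$ there is a constant $C_N$ such that Conjecture~\ref{Conj} holds for all $\Omega$
whenever $|\alpha|\,|\Omega|^{1/2}\geq C_N$.
\end{Theorem}

Thus the loss of optimality at strong coupling found in~\cite{FK} does not occur for polygons.
We do not prove Conjecture~\ref{Conj} in full: for $N\geq4$ it remains open for polygons which are not
circumscribed, in the bounded range of couplings between these two thresholds.

Our method is that of parallel coordinates, which is due to Payne and Weinberger~\cite{PW} and was brought
to~\eqref{robin} in~\cite{FK}. There the test function depends only on the distance to the outer boundary,
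and the geometry enters through the lengths of the parallel curves and their total turning~$2\pi$.
Such a function cannot give~\eqref{Eq.Conj}, because the eigenfunction of~$P$ is not constant on the
parallel curves. We therefore transplant this eigenfunction as a function of \emph{both} parallel coordinates,
and control its tangential variation by two conservation laws. The cut-and-paste construction for circumscribed
polygons is in the spirit of the Dirichlet results of Solynin~\cite{Solynin} and Solynin and
Zalgaller~\cite{SZ} for fixed inradius. Theorem~\ref{main3} is guided by the picture of tunnelling between
corners developed in~\cite{HP,Khalile}, although we use no result from those papers.

Section~\ref{Sec.pre} collects some general facts, and Section~\ref{Sec.reg} the properties of the
eigenfunction of~$P$. The three theorems are proved in Sections~\ref{Sec.circ}, \ref{Sec.weak}
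and~\ref{Sec.strong}, respectively.

\section{Preliminaries}\label{Sec.pre}

We write $\sigma:=-\alpha>0$, so that
\[
  \lambda_1^\alpha(\Omega)=\min_{0\neq u\in W^{1,2}(\Omega)}
  \frac{\int_\Omega|\nabla u|^2-\sigma\int_{\partial\Omega}u^2}{\int_\Omega u^2}<0\,.
\]
Let
\[
  E_\Omega[u]:=\int_\Omega\big(|\nabla u|^2+u^2\big)-\sigma\int_{\partial\Omega}u^2\,.
\]
Then $\lambda_1^\alpha(\Omega)<-1$ if and only if $E_\Omega[u]<0$ for some $u$.

Suppose that $\Omega$ is convex, with vertices $V_j$ and exterior angles $2\varphi_j$. Then $\sum_j\varphi_j=\pi$.
Let $\omega_j$ be the vector with $\omega_j\cdot\nu=\sigma$ on the two sides which meet at~$V_j$.
We have $|\omega_j|=\sigma/\cos\varphi_j$, and $\omega_j\cdot\nu\leq\sigma$ on all sides by convexity.
Green's formula for the corner state (see~\cite{LP})
\begin{equation}\label{corner}
  u_j(z):=\exp\big(\omega_j\cdot(z-V_j)\big)
\end{equation}
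therefore gives
\begin{equation}\label{corner.bound}
  \lambda_1^\alpha(\Omega)\leq-|\omega_j|^2=-\frac{\sigma^2}{\cos^2\varphi_j}\,.
\end{equation}

The first eigenfunction $u$ is smooth up to the open sides, and can be chosen strictly positive
on~$\overline\Omega$, see~\cite{AEG}. Moreover, $u\in C^1(\overline\Omega)$. Indeed, in a convex polygon
a weak solution of $\Delta w=f$, $\partial_\nu w=0$ with $f\in L^s$ belongs to $W^{2,s}$ if $s\geq2$ is close enough
to~$2$ \cite[Thm.~3.2.1.3 and Sec.~4.4.3]{Grisvard}. It suffices to apply this, first with $s=2$ and then with $s>2$,
to $u/u_j$ multiplied by a radial cut-off centred at~$V_j$.

Put $\lambda_1^\alpha(\Omega)=-k^2$, $v:=\log u$ and $p:=\nabla v$. Then
\begin{equation}\label{riccati}
  \Delta v=k^2-|p|^2\,,\qquad \mathcal{L}p=0\,,\qquad\text{where}\quad \mathcal{L}:=\Delta+2\,p\cdot\nabla\,.
\end{equation}
On a side with unit tangent $\tau$ we have $v_\nu=\sigma$ and hence $v_{\nu\tau}=0$. At the vertices $p(V_j)=\omega_j$.

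\begin{Proposition}\label{Prop.scale}
If $\Omega$ is a convex polygon, then $|p|\leq k$, and $t\mapsto\lambda_1^\alpha(t\Omega)$ is strictly increasing
on $(0,\infty)$.
\end{Proposition}
\begin{proof}
Suppose that $\max|p|>k$. By~\eqref{corner.bound} the maximum is not attained at a vertex.
Since $\mathcal{L}|p|^2=2|D^2v|^2\geq0$, it is attained at a point of an open side where $\partial_\nu|p|^2>0$,
by Hopf's lemma. At this point $v_\tau\neq0$, because $\sigma\leq k$, and $0=\partial_\tau|p|^2=2v_\tau v_{\tau\tau}$.
Hence $v_{\tau\tau}=0$ and $\partial_\nu|p|^2=2\sigma v_{\nu\nu}=2\sigma(k^2-|p|^2)<0$, a contradiction.

As $\int_\Omega(k^2-|p|^2)=\sigma|\partial\Omega|>0$, it follows that $\int_\Omega|\nabla u|^2<k^2\int_\Omega u^2$.
The function $u_t:=u(\cdot/t)$ satisfies
\[
  \int_{t\Omega}\big(|\nabla u_t|^2+k^2u_t^2\big)-\sigma\int_{\partial(t\Omega)}u_t^2
  =(1-t)\int_\Omega\big(|\nabla u|^2-tk^2u^2\big)\,.
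\]
Thus $\lambda_1^\alpha(t\Omega)<\lambda_1^\alpha(\Omega)$ for all $t<1$ close to~$1$. This applies to every dilate
of~$\Omega$. So the continuous function $t\mapsto\lambda_1^\alpha(t\Omega)$ attains its minimum over any compact
interval only at the left endpoint.
\end{proof}

For non-convex polygons, the convex hull will play the part of the outer boundary in~\cite{FK}.

\begin{Proposition}\label{Prop.hull}
Let $K$ be the convex hull of a polygon $\Omega$. For all $u\in W^{1,2}(K)$,
\[
  E_\Omega[u]\leq E_K[u]-(1-\sigma^2)\int_{K\setminus\Omega}u^2\,.
\]
\end{Proposition}
\begin{proof}
Each component $G$ of $K\setminus\overline\Omega$ is bounded by a segment $I\subset\partial K$ and an arc
$\gamma\subset\partial\Omega$. The divergence theorem for $u^2$ times the constant normal of~$I$ gives
\[
  \sigma\int_Iu^2-\sigma\int_\gamma u^2\leq2\sigma\int_G|u|\,|\nabla u|\leq\int_G\big(|\nabla u|^2+\sigma^2u^2\big)\,.
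\]
It remains to sum over the components.
\end{proof}

Inequality~\eqref{Eq.Conj} and the quantity $|\alpha|\,|\Omega|^{1/2}$ are invariant under
$(\Omega,\alpha)\mapsto(t\Omega,\alpha/t)$. From now on we therefore assume that
\[
  \lambda_1^\alpha(P)=-1\,.
\]
We denote by $R$ the inradius of $P$ and set
\[
  \beta:=\pi/N\,,\qquad T:=\tan\beta\leq\sqrt3\,,\qquad \Theta_0:=NT\in(\pi,3\sqrt3]\,.
\]
Then $|P|=\Theta_0R^2$ and $|\partial P|=2\Theta_0R$, while $\sigma\leq\cos\beta$ by~\eqref{corner.bound}.
If a convex polygon has fewer than $N$ sides, we complete the list $\varphi_1,\dots,\varphi_N$ by zeros.
With $T_j:=\tan\varphi_j$, Jensen's inequality gives
\begin{equation}\label{Theta}
  \Theta:=\sum_{j=1}^NT_j\geq\Theta_0\,.
\end{equation}

\section{The eigenfunction of the regular polygon}\label{Sec.reg}

Let $P$ be centred at the origin, with one side on the line $x=R$. It consists of $2N$ copies of $S_\beta$, where
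\[
  S_\varphi:=\{(x,y):\ 0<x<R\,,\ 0<y<x\tan\varphi\}\,.
\]
In $S_\beta$ the parallel coordinates of $P$ are the distance $R-x$ to the boundary and the arc-length $y$.
The hypotenuse, which ends at the vertex $V:=(R,RT)$, lies on the cut-locus.
Let $U$ be the first eigenfunction of $P$, with $U(0,0)=1$. Henceforth $v:=\log U$ and $p=(p_1,p_2):=\nabla v$.
By symmetry, the normal derivative of $U$ vanishes on $\{y=0\}$ and on the hypotenuse.

\subsection*{Gradient bounds}
We compare $v$ with the quadratic function $\sigma(x^2+y^2)/(2R)$, which satisfies the same boundary condition.
The special role of this function on circumscribed domains was observed in~\cite{ACH}, and the argument below
resembles the monotonicity of Neumann eigenfunctions on triangles in~\cite{BB}.

\begin{Proposition}\label{Prop.grad}
In $\overline{S_\beta}$ we have
\begin{equation}\label{grad}
  \frac{\sigma x}{R}\leq p_1\leq\sigma\,,\qquad \frac{\sigma y}{R}\leq p_2\leq\sigma T\,.
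\end{equation}
Moreover,
\begin{equation}\label{side}
  \partial_yp_2\geq1-\sigma^2-p_2^2-\frac\sigma R\qquad\text{for } x=R\,,\ 0\leq y<RT\,,
\end{equation}
and
\begin{equation}\label{eta}
  0\leq\eta:=1-\frac{\sigma^2}{\cos^2\beta}\leq\frac{2\sigma}{R}\,.
\end{equation}
\end{Proposition}
\begin{proof}
Let $h$ be one of the functions $v$, $-v$ and $v-\sigma(x^2+y^2)/(2R)$. Its normal derivative vanishes on
$\{y=0\}$ and on the hypotenuse, while $h_x$ equals a constant $\kappa$ on $\{x=R\}$.
Put $a:=h_x/\cos\beta$ and $b:=h_y/\sin\beta$, so that $a=b$ on the hypotenuse.
We claim that
\[
  \mathcal{L}a\leq0\,,\ \ \mathcal{L}b\leq0
  \quad\Longrightarrow\quad
  m:=\min_{\overline{S_\beta}}\min\{a,b\}\geq\min\{0,\kappa/\cos\beta\}\,.
\]
Suppose that $m$ is smaller. Then $a>m$ on $\{x=R\}$, $b>m$ on $\{y=0\}$, and both exceed $m$ at the three corners.
By the strong maximum principle and Hopf's lemma, either function can take the value $m$ only on an open side,
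and only with a strictly negative outer normal derivative.
This excludes the two legs, on which $h_{xy}=0$. On the hypotenuse both functions would take the value $m$ at the same
point. But there $\cos^2\beta\,\partial_\nu a+\sin^2\beta\,\partial_\nu b=h_{\nu\tau}=0$. The claim follows.

By~\eqref{riccati} the claim applies to $h=\pm v$ and gives $0\leq p_1\leq\sigma$ and $0\leq p_2\leq\sigma T$.
For the third function we then have $\mathcal{L}\nabla h=-2\sigma p/R\leq0$ componentwise, and $\kappa=0$.
This completes the proof of~\eqref{grad}.

The non-negative function $p_1-\sigma x/R$ vanishes for $x=R$, so $\partial_xp_1\leq\sigma/R$ there.
Together with $\Delta v=1-|p|^2$ this is~\eqref{side}.
The non-negative function $p_2(R,y)-\sigma y/R$ vanishes at $y=RT$, so $\partial_yp_2\leq\sigma/R$ along a sequence
$y\to RT$. Passing to the limit in~\eqref{side} gives~\eqref{eta}.
\end{proof}

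\subsection*{Beyond the cut-locus}
Let $r:=\sqrt{x^2+y^2}$ and $r_0:=R/\cos\beta$. Define
\[
  g(r):=
  \begin{cases}
    U(r\cos\beta,r\sin\beta)\,, & r\leq r_0\,,\\
    U(V)\exp\big(\sigma(r^2-r_0^2)/(2R)\big)\,, & r\geq r_0\,,
  \end{cases}
\]
and extend $U$ from $S_\beta$ to the strip $0\leq x\leq R$ by
\[
  \hat U(x,y):=
  \begin{cases}
    U(x,0)\,, & y\leq0\,,\\
    U(x,y)\,, & 0\leq y\leq Tx\,,\\
    g(r)\,, & y\geq Tx\,.
  \end{cases}
\]
This function is locally Lipschitz. All our test functions are built from it.

For $y\leq Tx$ let
\[
  W:=|\nabla\hat U|^2+\hat U^2\,,\qquad \Gamma(x,y):=2\int_0^y(\hat U_x\hat U_y)(x,y')\,dy'\,.
\]
By~\eqref{grad}, $\Gamma\geq0$. The equation $\Delta U=U$ implies the conservation law
$\partial_y(U^2+U_x^2-U_y^2)=\partial_x(2U_xU_y)$. Integrating it in $y$, and using the boundary condition for the
second identity, we get
\begin{equation}\label{law}
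\begin{aligned}
  W(x,y)&=W(x,0)+\partial_x\Gamma(x,y)+2\,\hat U_y(x,y)^2\,,\\
  \sigma\hat U(R,y)^2&=\sigma U(R,0)^2+\Gamma(R,y)\,.
\end{aligned}
\end{equation}
Both identities hold trivially for $y<0$.

\section{Circumscribed polygons}\label{Sec.circ}

For $0\leq\varphi<\pi/2$ consider the energy
\[
  J(\varphi):=\int_{S_\varphi}\big(|\nabla\hat U|^2+\hat U^2\big)-\sigma\int_0^{R\tan\varphi}\hat U(R,y)^2\,dy\,.
\]
We have $J(0)=0$, and $J(\beta)=0$ because $2NJ(\beta)=E_P[U]$.

\begin{Proposition}\label{Prop.crucial}
We have $J(\varphi)\leq J'(\beta)(\varphi-\beta)$ for all $\varphi\in[0,\pi/2)$, with strict inequality if $\varphi>\beta$.
\end{Proposition}
\begin{proof}
Let $\varrho:=R/\cos\varphi$. In polar coordinates $(r,\varphi)$,
\[
  J'(\varphi)=\int_0^{\varrho}\Big(\hat U_r^2+\frac{\hat U_\varphi^2}{r^2}+\hat U^2\Big)r\,dr
  -\frac{\sigma\varrho^2}{R}\,\hat U^2\big|_{r=\varrho}\,.
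\]
This is continuous at $\varphi=\beta$, since $U\in C^1(\overline P)$ and $U_\varphi=0$ on the hypotenuse.

For $\varphi>\beta$ we have $\hat U=g(r)$ and $g'(\varrho)=\sigma\varrho\,g(\varrho)/R$. Hence, by~\eqref{eta},
\[
  \frac{dJ'}{d\varrho}=\varrho\,g(\varrho)^2\Big(1-\frac{\sigma^2\varrho^2}{R^2}-\frac{2\sigma}R\Big)
  <\varrho\,g(\varrho)^2\Big(\eta-\frac{2\sigma}R\Big)\leq0\,.
\]
So $J'(\varphi)<J'(\beta)$, which gives the assertion for $\varphi>\beta$.

It remains to show that $J'(\varphi)\geq J'(\beta)$ for $\varphi<\beta$. We reverse the sign of the angular term and set
\[
  H(\varphi):=\int_0^{\varrho}\Big(U_r^2-\frac{U_\varphi^2}{r^2}+U^2\Big)r\,dr
  -\frac{\sigma\varrho^2}{R}\,U^2\big|_{r=\varrho}\,.
\]
Since $H\leq J'$ and $H(\beta)=J'(\beta)$, it is enough to prove that $H(\varphi)\geq H(\beta)$.
The equation $\Delta U=U$ implies a second conservation law,
\[
  \partial_\varphi\Big[\Big(U_r^2-\frac{U_\varphi^2}{r^2}+U^2\Big)r\Big]=\partial_r\big(2rU_rU_\varphi\big)\,.
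\]
Let us use $y=R\tan\varphi$ as the variable, so that $d\varphi/dy=R/\varrho^2$ and $\varrho\,d\varrho/dy=y$.
Writing $U_\perp:=U_\varphi/r$ and evaluating all terms at the point $(R,y)$, we obtain
\[
  \frac{dH}{dy}=2R\,U_rU_\perp+y\,(U_r^2-U_\perp^2+U^2)-\frac{2\sigma}{R}\big(yU^2+\varrho^2UU_y\big)\,.
\]
Since $U_r+iU_\perp=(U_x+iU_y)(R-iy)/\varrho$, we have
\begin{align*}
  2R\,U_rU_\perp+y\,(U_r^2-U_\perp^2)
  &=\operatorname{Im}\big[(R+iy)(U_r+iU_\perp)^2\big]\\
  &=2R\,U_xU_y-y\,(U_x^2-U_y^2)\,.
\end{align*}
With $U_x=\sigma U$ and $U_y=p_2U$ this yields
\[
  \frac{dH}{dy}=y\,U^2\Big(1-\sigma^2+p_2^2-\frac{2\sigma}R-\frac{2\sigma y}{R}\,p_2\Big)\,.
\]
Now let $\zeta(y):=U(R,y)^2\,\big(p_2(R,y)-\sigma y/R\big)$. By~\eqref{grad}, $\zeta\geq0$ and $\zeta(RT)=0$.
By~\eqref{side},
\[
  y\,\zeta'=y\,U^2\Big(2p_2^2-\frac{2\sigma y}R\,p_2+\partial_yp_2-\frac\sigma R\Big)\geq\frac{dH}{dy}\,.
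\]
An integration by parts finally gives
\[
  H(\beta)-H(\varphi)\leq-y\,\zeta(y)-\int_y^{RT}\zeta\leq0\,. \qedhere
\]
\end{proof}

If the numbers $\varphi_1,\dots,\varphi_N\in[0,\pi/2)$ add up to $\pi=N\beta$, it follows that
\begin{equation}\label{sumJ}
  \sum_{j=1}^NJ(\varphi_j)\leq0\,,
\end{equation}
with equality only if all of them equal $\beta$.

\subsection*{Proof of Theorem~\ref{main1}}
Let $\Omega$ be a circumscribed polygon with at most $N$ sides which is not a regular $N$-gon, and let $|\Omega|=|P|$.
Its inradius $r_\Omega$ satisfies $\Theta r_\Omega^2=\Theta_0R^2$, so $r_\Omega\leq R$ by~\eqref{Theta}.
Consider the dilate $\Omega':=(R/r_\Omega)\,\Omega$, whose inradius is~$R$.

The segments joining the incentre of $\Omega'$ to the vertices and to the points of tangency divide $\Omega'$ into
right triangles, with two copies of $S_{\varphi_j}$ at the vertex $V_j$. Let $u:=\hat U$ on each of them.
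Two neighbouring triangles either are mirror images across their common hypotenuse or share the leg $\{y=0\}$.
Hence $u$ is continuous, and thus Lipschitz. Not all $\varphi_j$ equal $\beta$, so
$E_{\Omega'}[u]=2\sum_jJ(\varphi_j)<0$ by~\eqref{sumJ}. By Proposition~\ref{Prop.scale},
\[
  \lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(\Omega')<-1=\lambda_1^\alpha(P)\,.
\]
Every triangle is circumscribed, so this includes the case $N=3$. \hfill\qed

\section{A uniform bound for weak coupling}\label{Sec.weak}

In this section the constants implied by $\OO(\cdot)$ are absolute.
Integrating $\Delta v=1-|p|^2$ over $P$ and using $|p|\leq2\sigma$, which follows from~\eqref{grad}, we find
\begin{equation}\label{sigmaR}
  1-4\sigma^2\leq\frac{2\sigma}R\leq1\,.
\end{equation}
Since $|\alpha|\,|P|^{1/2}=\sigma R\,\Theta_0^{1/2}$, the smallness of this quantity forces first $\sigma$ and then $R$ to be small.
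It is thus enough to prove Conjecture~\ref{Conj} when $R$ is below an absolute constant.
In that range $\sigma=R/2+\OO(R^3)$ and, by~\eqref{grad},
\begin{equation}\label{small}
  1\leq\hat U^2\leq W\leq1+\OO(R^2)\,,\qquad \hat U_x=\OO(R)\,,\qquad \hat U_y=\OO(RT)
\end{equation}
for $y\leq Tx$.

Let $\Omega$ be a polygon with at most $N$ sides and $|\Omega|=|P|$ which is not congruent to~$P$, and let $K$ be its convex hull.
The classical isoperimetric inequality for $N$-gons, with its equality case, gives
\[
  \delta:=|\partial K|-|\partial P|>0\,.
\]
By~\eqref{sigmaR}, $E_\Omega[1]\leq|P|-\sigma|\partial K|\leq4\sigma^2|P|-\sigma\delta$. There is nothing to prove if this is negative, so we assume
\begin{equation}\label{delta.small}
  \delta\leq4\sigma|P|=\OO(R^3)\,.
\end{equation}

\subsection*{From the boundary to parallel polygons}
For $x\leq R$ let
\[
  K_x:=\{z\in K:\ \dist(z,\partial K)>R-x\}\,.
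\]
When $K_x$ is not empty it is a convex polygon with at most $N$ sides. We denote by $A(x)$ its area, by $L(x)$ its perimeter
and by $\Theta(x)$ the corresponding sum~\eqref{Theta}. Except for finitely many $x$, we have $A'=L$ and $L'=2\Theta$.
When $x$ decreases and a side disappears, the exterior angles at its ends are added. As the tangent is superadditive,
$\Theta$ is a non-increasing function of~$x$. Integrating $(L^2)'=4\Theta A'$ we recover Lhuilier's inequality
\begin{equation}\label{Lhuilier}
  L(x)^2\geq4\,\Theta(x)A(x)\,.
\end{equation}
In particular $\Theta(R)\leq2\Theta_0$ for small $R$, by~\eqref{delta.small}. Set
\[
  X:=\inf\{x\in[0,R]:\ K_x\neq\varnothing\,,\ \Theta(x)\leq2\Theta_0\}<R\,.
\]
For $X<x\leq R$,
\begin{equation}\label{D}
  D(x):=L(x)-2\Theta_0x=\delta-2\int_x^R(\Theta-\Theta_0)\leq\delta\,.
\end{equation}
If $X>0$, then~\eqref{Lhuilier} with $x\uparrow X$ gives $A(X)\leq(2\Theta_0X+\delta)^2/(8\Theta_0)$.
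If $X=0$, it gives $A(0)\leq\delta^2/(4\Theta_0)$. Both bounds are trivial if $K_X$ is empty. In all cases
\begin{equation}\label{core}
  A(X)\leq\tfrac12\Theta_0X^2+\tfrac12X\delta+\OO(R^3\delta)\,.
\end{equation}

At a vertex of $K_x$ with exterior angle $2\varphi$ put $\eps:=\tan\varphi-T$. We claim that
\begin{equation}\label{eps}
  T\sum\eps^2=\OO\big(\Theta(x)-\Theta_0\big)\,,\qquad X<x\leq R\,,
\end{equation}
where the sum is over the vertices of $K_x$. Indeed, $\tan''\varphi\geq2\varphi$ implies
\[
  \tan\varphi-T-(1+T^2)(\varphi-\beta)\geq\tfrac13(\varphi+2\beta)(\varphi-\beta)^2\,.
\]
Summing over the $N$ angles we get $\Theta-\Theta_0\geq\frac23\beta\sum(\varphi-\beta)^2$.
Finally, $T\leq2\beta$, and $\eps=\OO(|\varphi-\beta|)$ because $\tan\varphi\leq2\Theta_0$.

\subsection*{From parallel polygons to the regular polygon}
Let $z\in\partial K_x$ with $X<x\leq R$, and let $s$ be the distance from $z$ to the nearer end of the side of $K_x$ containing it. Define
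\[
  w(z):=\hat U(x,Tx-s)\,.
\]
At every vertex of $K_x$ the value is $U(x,Tx)$, so $w$ is continuous across the cut-locus.

Let $2b_i(x)$, $i=1,\dots,N$, be the lengths of the sides of $K_x$, with $b_i=0$ for absent sides, and let $y_i(x):=Tx-b_i(x)$.
These functions are continuous and piecewise linear, and
\begin{equation}\label{sumy}
  2\sum_{i=1}^Ny_i=-D\,,\qquad \sum_{i=1}^Ny_i'=\Theta_0-\Theta\leq0\,.
\end{equation}
On each half of the $i$th side, $y=Tx-s$ runs through $(y_i,Tx)$. As $x$ increases, the adjacent vertex moves
along the direction of the side with speed $T+\eps$. Hence
\[
  |\nabla w|^2+w^2=(\hat U_x-\eps\hat U_y)^2+\hat U_y^2+\hat U^2=W-\eps\,\partial_y\Gamma+\eps^2\hat U_y^2\,.
\]
If $\eps_\pm$ belong to the two ends of the side, then $\eps_-+\eps_+=-2y_i'$. With $B(x):=\int_0^{Tx}U_y^2\,dy$,
the integral of $|\nabla w|^2+w^2$ over this side is therefore at most
\begin{equation}\label{oneside}
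  2\int_{y_i}^{Tx}W\,dy+2y_i'\,\big[\Gamma(x,Tx)-\Gamma(x,y_i)\big]+(\eps_-^2+\eps_+^2)\,B(x)\,.
\end{equation}
The first two terms vanish for an absent side, so they may be summed over all $i=1,\dots,N$.
Let $\Lambda_i(x):=\int_0^{y_i(x)}\Gamma(x,y)\,dy$. By~\eqref{law},
\[
  \int_0^{y_i}W\,dy\geq y_iW(x,0)+\Lambda_i'(x)-y_i'\,\Gamma(x,y_i)\,.
\]
When this is inserted in~\eqref{oneside}, the terms with $\Gamma(x,y_i)$ cancel. Using~\eqref{sumy} and $\Gamma\geq0$, we obtain
\begin{multline*}
  \int_{\partial K_x}\big(|\nabla w|^2+w^2\big)\\
  \leq2N\int_0^{Tx}W\,dy+D(x)W(x,0)-2\sum_i\Lambda_i'(x)+2B(x)\sum\eps^2\,.
\end{multline*}
The second identity in~\eqref{law} gives
\[
  \sigma\int_{\partial K}w^2=\sigma\int_{\partial P}U^2+\sigma\delta\,U(R,0)^2-2\sum_i\Lambda_i(R)\,.
\]
We integrate the former relation over $(X,R)$ and subtract the latter. The terms $\Lambda_i(R)$ cancel, and
$\sum_i\Lambda_i(X)=\OO(R^2X^2)$ by~\eqref{small}. Moreover, $E_P[U]=0$ and $2N\int_0^X\!\int_0^{Tx}W\geq\Theta_0X^2$. Thus
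\begin{multline}\label{outer}
  \int_{K\setminus K_X}\big(|\nabla w|^2+w^2\big)-\sigma\int_{\partial K}w^2\\
  \leq\int_X^R\Big[D(x)W(x,0)+2B(x)\sum\eps^2\Big]dx-\sigma\delta-\Theta_0X^2+\OO(R^2X^2)\,.
\end{multline}

\subsection*{Proof of Theorem~\ref{main2}}
Let $m:=U(X,TX)$, and define $u:=\max\{w,m\}$ where $x>X$ and $u:=m$ in the rest of $K$. Since $U$ is non-decreasing in $y$,
the function $u$ is Lipschitz, and $u\geq1$. By~\eqref{grad}, $m\leq e^{4\sigma X}$ and $w\geq e^{\sigma x^2/(2R)}$.
So $m^2-1=\OO(RX)$, and $x^2<8RX$ on the set $\{w<m\}$. By~\eqref{D} this set has area at most $8\Theta_0RX+R\delta$.
Consequently $E_K[u]$ exceeds the left-hand side of~\eqref{outer} by at most $m^2A(X)+\OO(R^2X^2+R^3\delta)$.

For small $R$ we have $1-\sigma^2\geq\frac34$, and Proposition~\ref{Prop.hull} gives
\begin{align*}
  E_\Omega[u]&\leq E_K[u]-\tfrac34\big(|K|-|P|\big)\\
  &=E_K[u]-\tfrac34\Big(\int_X^RD\,dx+A(X)-\Theta_0X^2\Big)\,.
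\end{align*}
Therefore
\begin{multline}\label{total}
  E_\Omega[u]\leq\int_X^R\Big[D(x)\big(W(x,0)-\tfrac34\big)+2B(x)\sum\eps^2\Big]dx\\
  -\sigma\delta+\big(m^2-\tfrac34\big)A(X)-\tfrac14\Theta_0X^2+\OO(R^2X^2+R^3\delta)\,.
\end{multline}
Put $Y:=\int_X^R(x-X)(\Theta(x)-\Theta_0)\,dx\geq0$. By~\eqref{small} and~\eqref{D},
\[
  \int_X^RD(x)\big(W(x,0)-\tfrac34\big)\,dx\leq\tfrac14(R-X)\,\delta-\tfrac12Y+\OO(R^3\delta)\,.
\]
By~\eqref{small} and~\eqref{eps}, $B(x)\sum\eps^2=\OO(R^2)\,x\,(\Theta-\Theta_0)$. We use $\Theta-\Theta_0\leq\Theta_0$ where $x\leq2X$, and
$x\leq2(x-X)$ elsewhere, to get
\[
  \int_X^RB(x)\sum\eps^2\,dx=\OO(R^2X^2+R^2Y)\,.
\]
Inserting these estimates and~\eqref{core} in~\eqref{total}, and recalling that $\sigma=R/2+\OO(R^3)$, we arrive at
\[
  E_\Omega[u]\leq-\tfrac14R\delta-\tfrac18\Theta_0X^2-\tfrac12Y+\OO(R^2)\,\big(R\delta+X^2+Y\big)\,.
\]
Since $\delta>0$, this is negative when $R$ is below an absolute constant. Hence $\lambda_1^\alpha(\Omega)<-1$. \hfill\qed

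\section{Strong coupling}\label{Sec.strong}

We now prove Theorem~\ref{main3}. By Theorem~\ref{main1} we may fix $N\geq4$. The letters $c$ and $C$ denote positive constants depending on $N$ only.
Since $\sigma<1$, the inradius $R$ is large whenever $|\alpha|\,|P|^{1/2}=\sigma R\,\Theta_0^{1/2}$ is large.
Then $\eta\leq2/R$ by~\eqref{eta}, so $\sigma$ is close to $\cos\beta$.

Let $\Omega$ be a polygon with at most $N$ sides such that $|\Omega|=|P|$ and $\lambda_1^\alpha(\Omega)\geq-1$, that is, $E_\Omega\geq0$.
We show that $\Omega$ is regular, provided that $R$ exceeds a constant depending on~$N$.

\subsection*{Step 1}
By Proposition~\ref{Prop.hull}, the convex hull $K$ also satisfies $\lambda_1^\alpha(K)\geq-1$.
By~\eqref{corner.bound}, its angles satisfy $\cos\varphi_j\geq\sigma=\sqrt{1-\eta}\,\cos\beta$, whence $\varphi_j\leq\beta+C\eta$.
As $\sum_j\varphi_j=N\beta$, we conclude that
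\begin{equation}\label{angles}
  |\varphi_j-\beta|\leq C\eta\,,\qquad j=1,\dots,N\,.
\end{equation}
In particular $K$ has $N$ vertices, so $\Omega=K$ is convex.

\subsection*{Step 2}
Let $\ell_0:=2RT$ be the side length of $P$, and let $u_V$ be the corner state~\eqref{corner} of $P$ at $V$, with vector $\omega$.
By Green's formula,
\[
  \eta\int_PUu_V=\int_{\partial P}(\sigma-\omega\cdot\nu)\,Uu_V\,.
\]
Since $|p|\leq1$ by Proposition~\ref{Prop.scale}, the integral on the left is at least $c\,U(V)$.
On the right, $U\leq U(V)$ by~\eqref{grad}, and the two sides through $V$ do not contribute.
At their far ends $u_V=e^{-\sigma T\ell_0}$. Along the next two sides $u_V$ decays exponentially, at the rate
$|\omega|\sin3\beta\geq c$. On any further side $u_V\leq e^{-\sigma T\ell_0-cR}$. Hence
\begin{equation}\label{eta.exp}
  \eta\leq Ce^{-\sigma T\ell_0}\,.
\end{equation}

\subsection*{Step 3}
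Take a side $[V_1,V_2]$ of $\Omega$, of length $\ell$, and the sum $u:=u_1+u_2$ of the corner states at its ends. Then
\[
  0\leq E_\Omega[u]=\sum_{j=1,2}\Big[(1-|\omega_j|^2)\int_\Omega uu_j-\int_{\partial\Omega}(\sigma-\omega_j\cdot\nu)\,uu_j\Big]\,.
\]
The volume terms are at most $C\eta$, by~\eqref{angles} and because $u_j\leq e^{-c|z-V_j|}$ in $\Omega$.
The boundary integrands are non-negative. On the sides not containing $V_1$ we have $\sigma-\omega_1\cdot\nu\geq c$.
These sides form an arc starting at $V_2$. Its length is at least $1$, for otherwise $\Omega$ would have diameter at most~$C$.
On the initial part of this arc of length $1$, we have $u\geq c$ and $u_1\geq c\,e^{-\sigma T_1\ell}$.
Thus $e^{-\sigma T_1\ell}\leq C\eta$. By~\eqref{angles}, \eqref{eta.exp} and $\eta R\leq2$, this gives $\ell\geq\ell_0-C$.

With cyclic indices, write the length of the side $[V_i,V_{i+1}]$ as $R(T_i+T_{i+1})+\delta_i$.
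We have just shown that $\delta_i\geq-C$. The sides of the parallel polygon $K_x$ have lengths
$x(T_i+T_{i+1})+\delta_i$ as long as all these numbers are positive. If this is the case at $x=X$, then
\begin{equation}\label{area}
  \Theta_0R^2=|\Omega|=|K_X|+\Theta\,(R^2-X^2)+(R-X)\sum_i\delta_i\,.
\end{equation}
Taking for $X$ a large constant and using $\Theta\geq\Theta_0$, we see that $\sum_i\delta_i\leq C/R$. Therefore
\[
  \delta:=\max_i|\delta_i|\leq C\,.
\]
If $\delta=0$, then $\Omega$ is circumscribed, and it is regular by Theorem~\ref{main1}.
Suppose that $\delta>0$, and from now on let $X:=\delta/T$. All sides of $K_X$ have lengths between $\delta/2$ and $C\delta$.
So~\eqref{area} improves to
\begin{equation}\label{sumdelta}
  \sum_i\delta_i\leq\frac{C\delta^2}R\,,\qquad\text{and hence}\qquad \min_i\delta_i\leq-\frac\delta{2N}\,.
\end{equation}

\subsection*{Step 4}
For $X\leq x\leq R$, divide the $i$th side of $K_x$ into two parts of lengths $T_jx+\delta_i/2$, adjacent to the vertices
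$j=i,i+1$. At the point of such a part whose distance from the vertex is $s$, put
\[
  u:=\hat U(x,T_jx-s)\,.
\]
The two definitions agree at the dividing point, where $y=-\delta_i/2$, and they agree across the cut-locus.
On $\partial K_X$ the function $u$ and its Lipschitz constant are bounded by~$C$. We extend it to $K_X$ with the same bounds,
which contributes at most $C\delta^2$ to the energy.

Outside $K_X$, the polygon consists of $2N$ pieces $\{X<x<R,\ -\delta_i/2<y<T_jx\}$ on which $u=\hat U$.
The energy of such a piece is at most
\[
  J(\varphi_j)-\int_0^{-\delta_i/2}\Big[\int_X^RW(x,y)\,dx-\sigma\hat U(R,y)^2\Big]dy\,.
\]
Let $M:=U(R,0)$ and $q:=\int_0^RW(x,0)\,dx-\sigma M^2$. By~\eqref{law}, the square bracket equals
\[
  q-\int_0^XW(x,0)\,dx-\Gamma(X,y)+2\int_X^R\hat U_y^2\,dx\,.
\]
This is at most $q$ for $y<0$, and at least $q-C\delta$ for $0<y\leq\delta/2$.
Summing over the pieces and using~\eqref{sumJ}, we get $E_\Omega[u]\leq q\sum_i\delta_i+C\delta^2$.

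By~\eqref{grad}, $M^2\geq e^{\sigma R}$ and $U(x,0)\leq Me^{-\sigma(R-x)/2}$. Since $\partial_x(U^2)\leq W\leq2U^2$, it follows that
\[
  0\leq(1-\sigma)M^2-1\leq q\leq CM^2\,.
\]
Together with~\eqref{sumdelta} this yields
\begin{equation}\label{almost}
  E_\Omega[u]\leq\frac{CM^2\delta^2}{R}\,.
\end{equation}

\subsection*{Step 5}
Choose a side with $\delta_i\leq-\delta/(2N)$, and let $y_*:=-\delta_i/2$, so that $c\delta\leq y_*\leq C$.
Let $z_*$ be the dividing point of this side of $\Omega$. Within distance $1$ of $z_*$ we have $u=U(x,y_*+|t|)$,
where $t$ is the coordinate along the side measured from $z_*$. We lower the energy by modifying $u$ along the crease $\{t=0\}$.

By~\eqref{side}, $\partial_yp_2\geq a^2-p_2^2$ on $\{x=R\}$, with $a^2:=\frac12\sin^2\beta$. Hence $p_2(R,y)\geq a\tanh(ay)$.
As $|p|\leq1$, local elliptic estimates bound the third derivatives of $v$ by $C$ on $[R-1,R]\times[0,y_*]$.
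Since $p_2(x,0)=0$, we have $|\partial_xp_2|\leq Cy$ there. So there is $\rho\in(0,1)$, depending on $N$ only, such that
\[
  U_y(x,y_*)\geq cM\delta\,,\qquad R-\rho\leq x\leq R\,.
\]
Let $\chi(z):=\max\{\rho-|z-z_*|,0\}$. On the support of $\chi$ and away from the crease, $u$ satisfies $\Delta u=u$ and the Robin condition.
An integration by parts in the bilinear form of $E_\Omega$ therefore gives
\[
  E_\Omega(u,\chi)=-2\int_{R-\rho}^R(\rho-R+x)\,U_y(x,y_*)\,dx\leq-cM\delta\,.
\]
Moreover $E_\Omega[\chi]\leq C$. Taking for $\mu$ a small multiple of $M\delta$, we obtain from~\eqref{almost}
\[
  E_\Omega[u+\mu\chi]\leq\Big(\frac CR-c\Big)M^2\delta^2\,.
\]
For large $R$ this contradicts $E_\Omega\geq0$. Thus $\delta=0$ and $\Omega$ is regular, which proves Theorem~\ref{main3}. \hfill\qed

\end{document}
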